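\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\tp{\operatorname{tp}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\jet{\operatorname{Jet}}
\def\C{\mathcal C}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title[A short proof that jet spaces preserve internality]{A short proof that differential jet spaces preserve internality to the constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a generic point of a finite dimensional differential-algebraic variety.
Chatzidakis, Harrison-Trainor and Moosa proved that if the type of $a$ over some extension of the base field is almost internal to the constants, then so is the type of a generic differential jet at $a$.
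A direct proof is given here, for jets of any order and for any number of commuting derivations.
It rests on Taylor's formula and on the fact that the elements of a differential ring killed by the derivations form a subring.
It also exhibits a field over which all the jets at $a$ are rational.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The subject of this note is how the solutions of a system of algebraic differential equations control the solutions of its linearisations.
The linearisations in question are the {\em differential jet spaces}, which Pillay and Ziegler~\cite{pz} constructed on their way to the Canonical Base Property for differentially closed fields.
Each of them is a finite dimensional vector space over the constants, and so is internal to the constants once its base point is named.
Chatzidakis, Harrison-Trainor and Moosa~\cite{chm} showed that at a generic base point more is true: the jet spaces {\em preserve} internality, a condition that Moosa~\cite{moosa} had abstracted from the Moishezon morphisms of complex geometry.
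Our purpose is to give a simpler proof of their theorem.

Let $(K,\Delta)$ be a large saturated differentially closed field with commuting derivations $\Delta=\{\partial_1,\dots,\partial_\ell\}$, and let $\C$ be the field of elements killed by all of them.

\begin{definition}
Let $L$ be an algebraically closed $\Delta$-field.
The type $\tp(a/L)$ is {\em almost $\C$-internal} if $a\in\acl(B\C)$ for some $B\supseteq L$ with $a\ind_LB$.
It is {\em $\C$-internal} if this holds with $\dcl$ in place of $\acl$.
\end{definition}

The result to be proved is the following.

\begin{theorem}[Chatzidakis, Harrison-Trainor, Moosa]
\label{main}
Let $X$ be an irreducible finite dimensional $\Delta$-variety over a $\Delta$-field $k$, let $a\in X$ be generic over $k$, and let $v\in\jet^m_\Delta(X)_a$, where $m>0$.
If $L\supseteq k$ is an algebraically closed $\Delta$-field and $\tp(a/L)$ is almost $\C$-internal, then $\tp(v/L)$ is almost $\C$-internal.
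\end{theorem}

This is Theorem~1.2 of~\cite{chm}, except that we have no need to take $v$ generic.
It will follow in a few lines from a statement about fields of rationality.

\begin{theorem}
\label{rational}
Let $X$, $k$ and $a$ be as above, and let $M\supseteq k$ be a differentially closed field such that $a$ is algebraic over $M(\C)$.
Then, for all $m>0$, every element of $\jet^m_\Delta(X)_a$ has its co-ordinates in $M\langle a\rangle(\C)$.
\end{theorem}

The only earlier proof of Theorem~\ref{main} that we know of is the original one.
After a reduction using the Canonical Base Property, which its authors note is inessential, it passes to a prime model to find witnesses to internality that are almost orthogonal to $\C$.
It treats the almost orthogonal case and the constant case separately, and joins them by an analysis of the jet spaces of fibred products.
There is a later general criterion for preserving internality, namely the uniform internality of Jimenez~\cite{jimenez}, but Jaoui, Jimenez and Pillay show in~$\S7$ of~\cite{jjp} that it can fail for differential tangent bundles.

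The proof below has no cases, and uses neither orthogonality, prime models, jets of products, nor the Canonical Base Property.
The saving comes from working in the truncated local ring at $a$ rather than in its dual.
Jets take constant values on the {\em horizontal} elements of this ring, those killed by $\Delta$.
So we want to write functions as linear combinations of horizontal elements, with coefficients in $M\langle a\rangle(\C)$.
Such combinations form a ring, and hence by Taylor's formula it is enough to deal with a transcendence basis.
After enlarging the function field we can choose a basis consisting of constants and elements of $M$, and for both the task is easy.

Two ideas are retained from~\cite{chm}: obtaining the jets at $a$ from linear equations attached to the parameters that witness internality (Lemma~3.4 there), and making those parameters finite dimensional by taking a canonical base (Lemma~3.5 there).
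Horizontal elements are familiar in the theory of higher variational equations, as truncated formal first integrals along a solution; see~\cite{absw} and~$\S5$ of~\cite{simon}.

In~$\S$\ref{prelims} we recall the definition of the jet spaces, together with two classical lemmas.
Both theorems are proved in~$\S$\ref{proofsect}.
No result of~\cite{chm} is used.

\medskip

The characteristic is always zero, and parameter sets such as $k$, $L$, $B$ and $M$ are small subsets of $K$.

\bigskip
\section{Preliminaries on jets at a generic point}
\label{prelims}

\noindent
Nothing in this section is new, but we include the proofs so that the whole argument is in view.
Fix a $\Delta$-field $k$ and an integer $m>0$.

A {\em $\Delta$-module} over a $\Delta$-field $M$ is an $M$-vector space $P$ with commuting additive operators, again written $\partial_1,\dots,\partial_\ell$, such that $\partial_i(\lambda p)=(\partial_i\lambda)p+\lambda\partial_ip$ for $\lambda\in M$ and $p\in P$.
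An element of $P$ is {\em horizontal} if every $\partial_i$ kills it.
When $M=K$, a {\em horizontal form} on $P$ is a $K$-linear map $P\to K$ commuting with every $\partial_i$.
Such a form sends horizontal elements into $\C$.

The first lemma is the existence of fundamental systems of solutions to linear equations; compare~3.1 of~\cite{pz}.

\begin{lemma}
\label{linear}
\leavevmode
\begin{itemize}
\item[(a)]
A finite dimensional $\Delta$-module over a differentially closed field $M$ has a basis of horizontal elements.
\item[(b)]
If $P\subseteq Q$ are finite dimensional $\Delta$-modules over $K$, then every horizontal form on $P$ extends to a horizontal form on $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Identify the module with $M^n$, so that the operators are $y\mapsto\partial_iy-B_iy$ for some matrices $B_i$ over $M$.
Since they commute,
$$\partial_iB_j+B_jB_i=\partial_jB_i+B_iB_j.$$
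Thus, if $Y$ is an $n\times n$ matrix of indeterminates, the rules $\partial_iY=B_iY$ define commuting derivations on $M(Y)$ extending those of $M$.
As $M$ is existentially closed, some invertible matrix over $M$ satisfies the same equations.
Its columns are a horizontal basis.

(b) By~(a), we can choose a horizontal basis of $P$ and complete it to a horizontal basis of $Q$.
Extend the form by zero on the new basis vectors.
The extension has constant values on a horizontal basis, and so commutes with $\Delta$.
\end{proof}

Now let $k\subseteq F\subseteq K$ be a $\Delta$-field of finite transcendence degree over $k$.
The derivations act on $K\otimes_kF$ by $\partial_i(\lambda\otimes f)=\partial_i\lambda\otimes f+\lambda\otimes\partial_if$, and they preserve the kernel $\mathfrak m_F$ of the multiplication map $K\otimes_kF\to K$.
So they act on
$$A_F:=(K\otimes_kF)/\mathfrak m_F^{m+1}.$$
We view $A_F$ as a $K$-algebra, and as a $\Delta$-module over $K$, through the left factor.
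For $f\in F$ we write $\tilde f$ for the class of $1\otimes f$.
The map $f\mapsto\tilde f$ is a ring homomorphism commuting with $\Delta$.
One should think of $\tilde f$ as a function, and of the scalar $f\in K$ as its value at the generic point.

The second lemma is Taylor's formula; compare~$\S16$ of~\cite{ega}.

\begin{lemma}
\label{taylor}
Let $x=(x_1,\dots,x_d)$ be a transcendence basis of $F$ over $k$.
\begin{itemize}
\item[(a)]
For each $f\in F$, the element $\tilde f$ is an $F$-linear combination of the monomials $(\tilde x-x)^\alpha$ with $|\alpha|\leq m$.
\item[(b)]
These monomials are a $K$-basis of $A_F$.
In particular, if $G\supseteq F$ is another $\Delta$-field of finite transcendence degree over $k$, then the natural map $A_F\to A_G$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $I$ be the kernel of the multiplication map $F\otimes_kF\to F$.
Since $F$ is separably algebraic over $k(x)$, the space $I/I^2=\Omega_{F/k}$ is spanned over $F$ by the elements $1\otimes x_i-x_i\otimes1$.
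The monomials of degree $n$ in these elements therefore span $I^n/I^{n+1}$, and those of degree at most $m$ span $(F\otimes_kF)/I^{m+1}$.
Now take images in $A_F$.

(b) The $\tilde f$ span $A_F$ over $K$, so by~(a) the monomials do too.
For independence, extend the $\partial/\partial x_i$ to commuting $k$-linear derivations $D_i$ of $F$.
The $K$-algebra homomorphism
$$K\otimes_kF\to K[[t_1,\dots,t_d]],\qquad \lambda\otimes f\mapsto\lambda\sum_\alpha\frac{D^\alpha f}{\alpha!}\,t^\alpha$$
takes $\mathfrak m_F$ into the ideal $(t)$.
It thus induces a map $A_F\to K[t]/(t)^{m+1}$, which sends our monomials to the linearly independent elements $t^\alpha$.
For the last assertion, extend $x$ to a transcendence basis of $G$.
\end{proof}

We turn to the jet spaces.
Let $a$ be a generic point over $k$ of an irreducible finite dimensional $\Delta$-variety $X$ defined over $k$, so that $F:=k\langle a\rangle$ has finite transcendence degree over $k$.
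As in~\cite{pz} and~\cite{chm}, jets are defined by presenting $X$, up to $\Delta$-birational equivalence, by an algebraic $D$-variety.
That is, one appends finitely many elements of $F$ to $a$ so that $k[a]$ is closed under $\Delta$, and lets $V$ be the Zariski locus of $a$ over $k$.
Then $\Delta$ acts on $K[V]=K\otimes_kk[a]$ by the rule above, and hence on the local ring $\mathcal O_{V,a}$ and its maximal ideal $\mathcal M$.
By definition, $\jet^m_\Delta(X)_a$ is the space of horizontal forms on $\mathcal M/\mathcal M^{m+1}$.
The co-ordinates of a jet are its values on the monomials $(z-a)^\alpha$, $0<|\alpha|\leq m$, where $z$ is the tuple of co-ordinate functions on $V$.

The ring $K\otimes_kF$ is obtained from $K[V]$ by inverting the nonzero elements of $k[V]=k[a]$.
None of these vanishes at the generic point $a$, so
$$A_F=\mathcal O_{V,a}/\mathcal M^{m+1}=K\oplus\mathcal M/\mathcal M^{m+1}$$
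as $\Delta$-modules, with $\tilde a$ corresponding to $z$.
Therefore {\em a jet $v\in\jet^m_\Delta(X)_a$ is a horizontal form on $A_F$ with $v(1)=0$, and its co-ordinates are}
\begin{equation}
\label{coords}
v_\alpha=v\big((\tilde a-a)^\alpha\big),\qquad 0<|\alpha|\leq m.
\end{equation}
By Lemma~\ref{taylor}(a), the co-ordinates coming from two presentations are $F$-linear combinations of one another, so the choice of presentation does not affect our theorems.\footnote{One may instead leave $a$ unchanged and use the general construction of Moosa and Scanlon~\cite{ms}.
At a generic point it yields the tuples $(u_\alpha)$ for which $(\tilde a-a)^\alpha\mapsto u_\alpha$ extends to a horizontal form on the $\Delta$-submodule generated by these monomials.
By Lemma~\ref{linear}(b) such a form extends to $\mathcal M/\mathcal M^{m+1}$.
These tuples are thus subtuples of jets in the above sense, and the theorems hold for them too.}

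\bigskip
\section{The Proofs of Theorems~\ref{main} and~\ref{rational}}
\label{proofsect}

\noindent
The model theory we need is basic.
The theory $\operatorname{DCF}_{0,\ell}$ is $\omega$-stable and eliminates quantifiers and imaginaries.
The definable closure of a set is the $\Delta$-field it generates, and its algebraic closure is the field-theoretic algebraic closure of that $\Delta$-field~\cite{mcgrail}.
Besides the usual rules of forking, we use the existence of canonical bases (Chapter~1 of~\cite{pillay}) in the following form: if $b$ is a finite tuple and $M$ is a model, then there is a finite tuple $e$ from $M$ such that $b\ind_eM$ and $e$ is definable over finitely many realisations of $\tp(b/M)$.

\begin{proof}[Proof of Theorem~\ref{rational}]
Put $F:=k\langle a\rangle$ and $N:=M\langle a\rangle(\C)$, and choose a finite tuple $c$ of constants with $a\in\acl(Mc)$.

We first cut $M$ down to a field of finite transcendence degree.
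Let $e$ be a canonical base for $\tp(ac/M)$, and let $E:=k\langle e\rangle\subseteq M$.
Every realisation of $\tp(ac/M)$ generates a $\Delta$-field of finite transcendence degree over $k$, and $e$ is definable over finitely many realisations.
So $E$ has finite transcendence degree over $k$.
From $ac\ind_EM$ and $a\in\acl(Mc)$ we get $a\in\acl(Ec)$.
Hence the $\Delta$-field
$$G:=E\langle a,c\rangle\subseteq N$$
is algebraic over $E(c)$, and it has a finite transcendence basis $x$ over $k$ each of whose entries lies in $E$ or in $\C$.

Let $S\subseteq A_G$ be the $N$-linear span of the horizontal elements of $A_G$.
Since $1$ is horizontal and a product of horizontal elements is horizontal, $S$ is an $N$-subalgebra of $A_G$.
We claim that
\begin{equation}
\label{key}
\tilde g\in S\quad\text{for all }g\in G.
\end{equation}
If $g$ is a constant, then $\tilde g$ is itself horizontal.
If $g\in E$, consider the $M$-linear span of $\{\tilde f:f\in E\}$ in $A_G$.
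It is closed under $\Delta$, and it is finite dimensional over $M$ by Lemma~\ref{taylor}(a) applied to $E$.
By Lemma~\ref{linear}(a) it is spanned over $M$ by horizontal elements, so again $\tilde g\in S$.
Thus every entry of $\tilde x-x$ lies in $S$.
For arbitrary $g\in G$, Lemma~\ref{taylor}(a) expresses $\tilde g$ as a polynomial in $\tilde x-x$ with coefficients in $G\subseteq N$.
This proves~(\ref{key}).

Now let $v\in\jet^m_\Delta(X)_a$, viewed as a horizontal form on $A_F$.
By Lemmas~\ref{taylor}(b) and~\ref{linear}(b), it extends to a horizontal form $w$ on $A_G$.
As $w$ is $K$-linear and sends horizontal elements into $\C\subseteq N$, we have $w(S)\subseteq N$.
By~(\ref{key}), each monomial $(\tilde a-a)^\alpha$ lies in $S$.
So the co-ordinates~(\ref{coords}) of $v$ lie in $N$.
\end{proof}

To deduce the theorem of~\cite{chm}, we have only to choose $M$ independently of the jet.

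\begin{proof}[Proof of Theorem~\ref{main}]
Take $B\supseteq L$ with $a\ind_LB$ and $a\in\acl(B\C)$, and take a differentially closed field $M\supseteq B$ with $a\ind_BM$.
Then
$$a\ind_LM\quad\text{and}\quad a\in\acl(M\C).$$
Automorphisms of $K$ preserve $\C$ as a set, so both conditions survive when $M$ is replaced by a conjugate over $L\langle a\rangle$.
We may therefore assume that $v\ind_{L\langle a\rangle}M$, and transitivity then gives $v\ind_LM$.
By Theorem~\ref{rational},
$$v\in\dcl(Ma\C)\subseteq\acl(M\C).$$
Hence $\tp(v/L)$ is almost $\C$-internal.
\end{proof}

\begin{remark}
If $\tp(a/L)$ is $\C$-internal, the same choice of $M$ gives $a\in\dcl(M\C)$, and so $v\in\dcl(M\C)$.
Theorem~\ref{main} thus remains true with ``almost'' deleted from both hypothesis and conclusion.
\end{remark}

\begin{remark}
The example in~$\S4$ of~\cite{chm} shows that $a$ cannot be an arbitrary point of $X$.
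In our argument genericity enters just once, in identifying $\mathcal O_{V,a}/\mathcal M^{m+1}$ with $A_{k\langle a\rangle}$.
At a special point the second ring is only a quotient of the first, and the proof reaches only the jets to the locus of $a$ over $k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{absw}
A.~Aparicio-Monforte, M.~Barkatou, S.~Simon, and J.-A.~Weil.
Formal first integrals along solutions of differential systems~I.
In {\em Proceedings of ISSAC 2011}, pages 19--26. ACM, 2011.

\bibitem{chm}
Z.~Chatzidakis, M.~Harrison-Trainor, and R.~Moosa.
Differential-algebraic jet spaces preserve internality to the constants.
{\em J. Symb. Log.}, 80(3):1022--1034, 2015.
Numbering as in arXiv:1311.3546.

\bibitem{ega}
A.~Grothendieck.
\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 32, 1967.

\bibitem{jjp}
R.~Jaoui, L.~Jimenez, and A.~Pillay.
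Relative internality and definable fibrations.
{\em Adv. Math.}, 415, 2023. arXiv:2009.06014.

\bibitem{jimenez}
L.~Jimenez.
Groupoids and relative internality.
{\em J. Symb. Log.}, 84(3):987--1006, 2019.

\bibitem{mcgrail}
T.~McGrail.
The model theory of differential fields with finitely many commuting derivations.
{\em J. Symb. Log.}, 65(2):885--913, 2000.

\bibitem{moosa}
R.~Moosa.
A model-theoretic counterpart to Moishezon morphisms.
In {\em Models, Logics, and Higher-Dimensional Categories}, CRM Proc. Lecture Notes~53. Amer. Math. Soc., 2011. arXiv:1004.4832.

\bibitem{ms}
R.~Moosa and T.~Scanlon.
Generalized Hasse--Schmidt varieties and their jet spaces.
{\em Proc. Lond. Math. Soc.}, 103(2):197--234, 2011.

\bibitem{pillay}
A.~Pillay.
{\em Geometric Stability Theory}.
Oxford Logic Guides~32. Oxford University Press, 1996.

\bibitem{pz}
A.~Pillay and M.~Ziegler.
Jet spaces of varieties over differential and difference fields.
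{\em Selecta Math. (N.S.)}, 9(4):579--599, 2003.

\bibitem{simon}
S.~Simon.
Linearised higher variational equations.
arXiv:1304.0130, 2013.

\end{thebibliography}

\end{document}
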